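\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\mathfrak{s}_{-}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Sp}{\mathcal{S}_{\mathbf{p}}}
\newcommand{\Gp}{G_{\mathbf{p}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_{2}}

\begin{document}
\frenchspacing

\title[Quasi-particle bases and symmetric polynomials]
{Quasi-particle bases in the principal picture of $\slh$ and symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

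\begin{abstract}
S. Ko\v{z}i\'{c} and M. Primc constructed bases of standard $\slh$-modules from
quasi-particles in the principal picture. We give a short proof of their theorem for all
highest weights. Linear functionals on the module are recorded by symmetric polynomials,
and the difference and initial conditions describe the leading monomials of their
specializations. The functionals needed for linear independence come from free fermions in
level two modules. The proof uses no rewriting of quasi-particle monomials, no Verma module
basis and no character identity, so the Andrews-Gordon-Bressoud identities become a
consequence instead of an ingredient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Rogers-Ramanujan identities state that, for $\eps=1,2$,
$$
\prod_{n\geq 0}\frac{1}{(1-q^{5n+\eps})(1-q^{5n+5-\eps})}
=\sum_{N\geq 0}\frac{q^{N(N-1)+\eps N}}{(q;q)_N},
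\qquad (a;q)_N=\prod_{i=0}^{N-1}(1-aq^i).
$$
The $N$th summand is the Hilbert series of the space of symmetric polynomials divisible by
\begin{equation}\label{Delta}
\Delta_{\eps}(z_1,\ldots,z_N)=(z_1\cdots z_N)^{\eps}\prod_{i<j}(z_i-z_j)^2 .
\end{equation}
The exponents of the lexicographically leading monomials in this space are the partitions
into $N$ parts that are at least $\eps$ and differ by at least two. For instance,
$\Delta_1(z_1,z_2,z_3)\,(z_1^2z_2+\ldots)$ has the leading monomial $z_1^7z_2^4z_3$.

B. Gordon \cite{Go}, G. E. Andrews \cite{A} and D. M. Bressoud \cite{Br1}, \cite{Br2}
extended the identities to higher moduli. J. Lepowsky and S. Milne \cite{LM} recognized the
product sides, multiplied by $F=\prod_{n\geq1}(1-q^{2n-1})^{-1}$, as principally specialized
characters of standard $\slh$-modules. Bases of these modules governed by difference two
conditions are due to Lepowsky and R. L. Wilson \cite{LW2}, \cite{LW3}; see also A. Meurman
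and M. Primc \cite{MP}. The multiple sums in the analytic identities correspond to bases of
another kind, made of quasi-particles. In the homogeneous picture these go back to B. Feigin
and A. Stoyanovsky \cite{FS} and to G. Georgiev \cite{Ge}.

Ko\v{z}i\'{c} and Primc carried quasi-particles over to the principal picture. Their main
theorem \cite[Theorem 6.2]{KP} says that a standard module $L(\Lambda)$ of level $k$ has a
basis of vectors
$$
B(i_1)\cdots B(i_r)X^{(p_1)}(j_1)\cdots X^{(p_s)}(j_s)v_\Lambda,
\qquad 1\leq p_1\leq\ldots\leq p_s\leq [k/2],
$$
subject to the conditions recalled in Theorem \ref{main} below. They derive relations among
products of two quasi-particles and rewrite monomials by Georgiev's procedure, first in the
Verma module and then in $L(\Lambda)$. Linear independence is obtained by counting, from the
Weyl-Kac formula and the identities of Andrews and Bressoud. A vertex-operator proof of
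independence is given there only when $k$ is odd and the two labels of $\Lambda$ differ by
one. The recent paper \cite{BKP} on $A_2^{(2)}$ also proceeds by rewriting and counting.

In this paper we prove the theorem by computing a space of polynomials. For a suitable
functional $\phi$ on $L(\Lambda)$, its values on the quasi-particle monomials with charges
$\bp=(p_1,\ldots,p_s)$ are the coefficients of a polynomial $\phi_\bp$. We show that the
first nonzero polynomial $\phi_\bp$ is a multiple of an explicit product $\Gp$ of the factors
\eqref{Delta} (Section \ref{sec:zeros}), and that every multiple with the right symmetry
occurs (Section \ref{sec:two}). Taking leading monomials, as in the example above, we get
spanning from the first statement and linear independence from the second. The only results
we quote for this are the three standard facts listed in Section \ref{sec:prel}.

Several of the ideas are borrowed. The description of a dual space by symmetric polynomials,
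and its filtration by specializations to diagonals, were introduced for principal subspaces
in \cite[Section 2.7]{FS}. We follow the form given by Feigin, Jimbo, Miwa, Mukhin and
Takeyama \cite[Sections 4--6]{FJMMT}, who also fill the pieces of the filtration with matrix
elements of vertex operators. Distributing quasi-particles over level one tensor factors is
the basic device of \cite{Ge}. Lemma \ref{lem:rel} is a special case of
\cite[Theorem 6.6]{MP}, and our treatment of the initial conditions is that of
\cite[Lemma 6.1]{KP} in dual form. The fermions at level two are classical
(cf. \cite{DJKM}, \cite{LW2}).

The step which appears to be new is to group the level one factors \emph{in pairs}. In the
principal picture a single factor supplies only the odd power sums, so the arguments of
\cite{Ge} and \cite{FJMMT} cannot be copied. A pair of factors contains a fermion, which
supplies the even power sums together with the factor \eqref{Delta}. This also explains why
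the charges stop at $[k/2]$.

\section{The principal picture of \texorpdfstring{$\slh$}{sl2} and standard modules}
\label{sec:prel}

Our notation for the Lie algebra agrees with \cite{KP}. It has a basis consisting of $B(j)$
for odd $j$, $X(j)$ for $j\in\ZZ$, the central element $c$ and the degree operator $d$. The
elements $B(j)$ and $X(j)$ have degree $j$, and
\begin{equation}\label{comm}
\begin{gathered}
{}[B(i),B(j)]=i\delta_{i+j,0}\,c,\qquad [B(i),X(j)]=2X(i+j),\\
[X(i),X(j)]=(-1)^{i+1}2B(i+j)+(-1)^i i\delta_{i+j,0}\,c,
\end{gathered}
\end{equation}
where $B(j)=0$ for even $j$. The canonical generators $f_0,f_1,h_0,h_1$ satisfy
\begin{equation}\label{gens}
2f_0=B(-1)-X(-1),\qquad 2f_1=B(-1)+X(-1),\qquad 2X(0)=h_1-h_0 .
\end{equation}
Let $\sm$ be the span of the $B(j)$ with $j<0$. We use the series
$$
x(z)=\sum_{j\in\ZZ}X(-j)z^j,\qquad\text{for which}\quad [B(j),x(z)]=2z^jx(z).
$$

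Fix the standard module $L=L(\Lambda)$, $\Lambda=k_0\Lambda_0+k_1\Lambda_1$, of level
$k=k_0+k_1\geq1$, with a highest weight vector $v=v_\Lambda$ of degree $0$. Put
$$
m=[k/2],\qquad t=\min\{k_0,k_1\},\qquad n_\Lambda(p)=\eps_1+\ldots+\eps_p,
$$
where $\eps_a=1$ for $a\leq t$ and $\eps_a=2$ for $a>t$. Thus $n_\Lambda(p)=p$ for $p\leq t$,
and $n_\Lambda(p)=2p-t$ for $p\geq t$. If $k$ is even, then
$n_\Lambda(m)=k-t\equiv k_0\pmod 2$.

For a family of operators $H(j)$, $j$ odd, set
$$
E^{\pm}_H(z)=\exp\Big(-2\sum_{\pm j>0}H(j)z^{-j}/j\Big),\qquad
\Gamma_H(z)=E^-_H(z)E^+_H(z).
$$
Since only odd $j$ occur, replacing $H$ by $-H$ is the same as replacing $z$ by $-z$. If
$[H(i),H'(j)]=\kappa\, i\delta_{i+j,0}$, the rule $e^Ae^{A'}=e^{[A,A']}e^{A'}e^A$ gives
\begin{equation}\label{ope}
\Gamma_H(z)\Gamma_{H'}(w)=\Big(\frac{z-w}{z+w}\Big)^{2\kappa}
:\!\Gamma_H(z)\Gamma_{H'}(w)\!:\,.
\end{equation}
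Here the fraction is expanded in powers of $w/z$, and the colons mean that all factors $E^+$
are placed on the right.

We take the following facts for granted.
\begin{itemize}
\item[(F1)] We have $f_i^{k_i+1}v=0$ for $i=0,1$, and every integrable highest weight module
is irreducible \cite[Chapter 10]{K}. Hence $L$ is the submodule of
$$T=L(\Lambda_0)^{\otimes k_0}\otimes L(\Lambda_1)^{\otimes k_1}$$
generated by the tensor product of the highest weight vectors.
\item[(F2)] Each level one module is the Fock space $\CC[B(-1),B(-3),\ldots]$, on which
$x(z)=\frac{\sigma}{2}\Gamma_B(z)$ \cite{LW1}. By \eqref{gens}, $\sigma=-1$ for
$L(\Lambda_0)$ and $\sigma=1$ for $L(\Lambda_1)$.
\item[(F3)] Since $k\neq0$, the module $L$ is a direct sum of Fock spaces for the Heisenberg
algebra spanned by $c$ and the $B(j)$ \cite[Lemma 9.13]{K}. So it is free over $U(\sm)$, and
homogeneous vectors which form a basis of $L/\sm L$ form a basis of $L$ over $U(\sm)$.
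\end{itemize}

Let $L_{(n)}$ be the span of the vectors obtained from $v$ by applying, in any order, any
number of operators $B(j)$ and at most $n$ operators $X(j)$; let $L_{(-1)}=0$. Moving $B(j)$
to the left for $j<0$ and to the right for $j>0$, we see that
\begin{equation}\label{filt}
L_{(n)}\subset \sm L+\operatorname{span}\{X(j_1)\cdots X(j_r)v : r\leq n\}.
\end{equation}

\section{Quasi-particles and symmetric polynomials}

Let $Q_p=\prod_{1\leq i<j\leq p}(z_i+z_j)^2/(4z_iz_j)$, and set $x^{(0)}(y)=1$ and
\begin{equation}\label{qp}
x^{(p)}(y)=\big(Q_p\,x(z_1)\cdots x(z_p)\big)\Big|_{z_1=\ldots=z_p=y}
=2^{-p(p-1)}\sum_{j\in\ZZ}X^{(p)}(j)\,y^{-j}.
\end{equation}
The coefficients $X^{(p)}(j)$ are the \emph{quasi-particles of charge $p$} of \cite{KP},
where the variable is $\zeta=y^{-1}$.

\begin{lem}\label{lem:rel}
Applied to any vector of $T$, the series $Q_p\,x(z_1)\cdots x(z_p)$ has all exponents bounded
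below, so \eqref{qp} is well defined. We have $x^{(p)}(y)=0$ for $p>k$, and
\begin{equation}\label{rel}
\frac{2^p}{p!}\,x^{(p)}(y)v
=(-1)^{k_0}\frac{2^{k-p}}{(k-p)!}\,E^-_B(y)\,x^{(k-p)}(-y)v\qquad\text{for }0\leq p\leq k.
\end{equation}
\end{lem}

\begin{proof}
Let $B_\alpha(j)$ be the action of $B(j)$ on the $\alpha$th factor of $T$. By (F2),
$x(z)=\frac12\sum_{\alpha=1}^k\sigma_\alpha\Gamma_{B_\alpha}(z)$. Expand
$x(z_1)\cdots x(z_p)$ accordingly. By \eqref{ope}, the summand with indices
$\alpha_1,\ldots,\alpha_p$ is a constant multiple of a normally ordered product, with an extra
factor $(z_i-z_j)^2/(z_i+z_j)^2$ for each pair $i<j$ such that $\alpha_i=\alpha_j$. The Laurent
polynomial $Q_p$ clears the denominators, which proves the first claim. Only the summands with
distinct indices survive the specialization, so
$$
\frac{2^p}{p!}\,x^{(p)}(y)=\sum_{A\subset\{1,\ldots,k\},\ |A|=p}\sigma_A\Gamma_{B_A}(y),
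\qquad \sigma_A=\prod_{\alpha\in A}\sigma_\alpha,\quad B_A=\sum_{\alpha\in A}B_\alpha .
$$
If $A'$ is the complement of $A$, then $\sigma_A=(-1)^{k_0}\sigma_{A'}$ and
$E^-_{B_A}(y)=E^-_B(y)E^-_{B_{A'}}(-y)$. Since each $E^+$ fixes $v$, this gives \eqref{rel}.
\end{proof}

In particular, $X^{(p)}(j)$ acts on each vector as a finite linear combination of products of
$p$ operators $X(i)$, and it maps $L_{(n)}$ into $L_{(n+p)}$.

A \emph{charge-type} is a sequence $\bp=(p_1\leq\ldots\leq p_s)$ of positive integers, possibly
empty, and $|\bp|$ is its sum. We write $\bp'<\bp$ if either
\begin{itemize}
\item $|\bp'|<|\bp|$, or
\item $|\bp'|=|\bp|$ and $\bp'$ is lexicographically \emph{greater} than $\bp$ when both are
read from the largest entry down.
\end{itemize}
This is a linear order in which each element has finitely many predecessors. It begins
$$\emptyset<(1)<(2)<(1,1)<(3)<(1,2)<(1,1,1).$$

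For a graded module $V$, let $V^\circ$ be the space of linear functionals that vanish on
$\sm V$ and on all but finitely many homogeneous components. For $\phi\in L^\circ$ set
$$
\phi_\bp(y_1,\ldots,y_s)=\phi\big(x^{(p_1)}(y_1)\cdots x^{(p_s)}(y_s)v\big).
$$
To \emph{specialize} a polynomial in $|\bp|$ variables at $\bp$ means to divide the variables
into consecutive \emph{clusters} of sizes $p_1,\ldots,p_s$ and to set those in the $l$th
cluster equal to $y_l$.

\begin{lem}\label{lem:poly}
Suppose that $\phi\in L^\circ$ vanishes on $X(j_1)\cdots X(j_r)v$ whenever $r<n$. Then $\phi$
vanishes on $L_{(n-1)}$, and the following hold.
\begin{itemize}
\item[(a)] $\Phi=\phi(x(z_1)\cdots x(z_n)v)$ is a symmetric polynomial. In each of its monomials
all $n$ exponents are positive, and at most $t$ of them are equal to $1$.
\item[(b)] If $|\bp|<n$, then $\phi_\bp=0$. If $|\bp|=n$, then $\phi_\bp$ is the specialization
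of $\Phi$ at $\bp$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{filt}, $\phi$ vanishes on $L_{(n-1)}$. By \eqref{comm}, permuting the factors of
$X(j_1)\cdots X(j_n)v$ changes this vector by an element of $L_{(n-1)}$, so $\Phi$ is symmetric.
We have $X(j)v\in L_{(0)}$ for $j\geq0$. Substituting \eqref{gens} in $f_i^{k_i+1}v=0$, with
$k_i=t$, we also get $X(-1)^{t+1}v\in L_{(t)}$. By symmetry these two facts give the statements
on exponents. As $\phi$ is supported in finitely many degrees, $\Phi$ is a polynomial.

For (b), let $Q$ be the product of the $Q_{p_l}$, each taken in the variables of its cluster.
Apply \eqref{qp} to one cluster at a time, starting from the right. By Lemma \ref{lem:rel} all
the sums that arise are finite, so $\phi_\bp$ is the specialization of
$Q\cdot\phi(x(z_1)\cdots x(z_{|\bp|})v)$. Finally, $Q$ specializes to $1$.
\end{proof}

\section{Zeros of the specialized polynomials}\label{sec:zeros}

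For a charge-type $\bp$ with all entries at most $m$, set
$$
\Gp=\prod_{l=1}^s y_l^{\,n_\Lambda(p_l)}\prod_{1\leq i<j\leq s}(y_i-y_j)^{2p_i}.
$$
We call $p_l$ the charge of the variable $y_l$. Let $\Sp$ be the algebra of polynomials in
$y_1,\ldots,y_s$ which are symmetric in the variables of each given charge and, if $k$ is even,
are even in each variable of charge $k/2$.

\begin{pro}\label{upper}
Let $\phi\in L^\circ$ be such that $\phi_\bp\neq0$ and $\phi_{\bp'}=0$ for all $\bp'<\bp$. Then
all entries of $\bp$ are at most $m$, and $\phi_\bp\in\Gp\Sp$.
\end{pro}

\begin{proof}
We may assume that $s\geq1$. Lemma \ref{lem:poly} applies with $n=|\bp|$, because
$(1,\ldots,1)<\bp$ when the number of ones is less than $n$.

(1) If $p_s>k/2$, then Lemma \ref{lem:rel} puts the coefficients of $x^{(p_s)}(y)v$ in
$L_{(p_s-1)}$. Since $\phi$ vanishes on $L_{(n-1)}$, we would have $\phi_\bp=0$. Hence
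$p_s\leq m$.

(2) By Lemma \ref{lem:poly}(a), any $p$ exponents of a monomial of $\Phi$ add up to at least
$n_\Lambda(p)$. Hence $y_l^{\,n_\Lambda(p_l)}$ divides $\phi_\bp$.

(3) Let $i<j$. Let $R$ be obtained from $\Phi$ by specializing every cluster except the $i$th,
whose variables we call $u_1,\ldots,u_{p_i}$. Setting $u_1=y_j$ enlarges the $j$th cluster to
size $p_j+1$ and leaves $p_i-1$ single variables. Compared with $\bp$, the resulting charge-type
has one more entry equal to $p_j+1$ and the same larger entries, so it precedes $\bp$. Therefore
$$R\big|_{u_1=y_j}=0.$$
Differentiate this identity with respect to $y_j$. That variable now fills $p_j+1$ arguments of
the symmetric polynomial $\Phi$, so we obtain
$$(p_j+1)\,\frac{\partial R}{\partial u_1}\Big|_{u_1=y_j}=0.$$
Thus $(u_1-y_j)^2$ divides $R$, and by symmetry so does $\prod_\nu(u_\nu-y_j)^2$. Setting all
$u_\nu=y_i$, we see that $(y_i-y_j)^{2p_i}$ divides $\phi_\bp$.

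The divisors found in (2) and (3) are pairwise coprime, so $\phi_\bp=\Gp\,g$ for a polynomial
$g$. It is symmetric in variables of equal charge, because $\phi_\bp$ and $\Gp$ are.

(4) Suppose that $p_s=k/2=m$. Then \eqref{rel} reads
$x^{(m)}(y)v=(-1)^{k_0}E^-_B(y)x^{(m)}(-y)v$. From $[B(j),x(z)]=2z^jx(z)$ we get, as power series
in $y$,
$$x(z)E^-_B(y)=\Big(\frac{z-y}{z+y}\Big)^2E^-_B(y)x(z).$$
Apply $x(z_1)\cdots x(z_{n-m})$ and then $\phi$ to the relation, and move $E_B^-(y)$ to the left,
where $\phi\circ E^-_B(y)=\phi$. By Lemma \ref{lem:poly}(b) the result is
$$
\frac{\Phi(z_1,\ldots,z_{n-m},y,\ldots,y)}{\prod_i(z_i-y)^2}
=(-1)^{k_0}\,\frac{\Phi(z_1,\ldots,z_{n-m},-y,\ldots,-y)}{\prod_i(z_i+y)^2}.
$$
Now specialize the $z_i$ at $(p_1,\ldots,p_{s-1})$. We find that
$\phi_\bp/\prod_{l<s}(y_l-y_s)^{2p_l}$ is multiplied by $(-1)^{k_0}$ when $y_s$ is replaced by
$-y_s$. Since $n_\Lambda(m)\equiv k_0\pmod2$, the polynomial $g$ is even in $y_s$. By symmetry it
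is even in every variable of charge $m$.
\end{proof}

\section{Functionals on tensor products of level two modules}\label{sec:two}

On a tensor product of level one modules, viewed as a polynomial algebra by (F2), let $\tau$
denote the constant term. The highest weight vector is then the polynomial $1$.

\begin{lem}\label{lem:two}
Let $V$ be a tensor product of two level one standard modules. Put $\eps=1$ if they are different
and $\eps=2$ if they are equal. Let $N\geq0$, and let $g$ be a symmetric polynomial in
$z_1^2,\ldots,z_N^2$. Then there exists $\theta\in V^\circ$ such that
$$
\theta\big(x(z_1)\cdots x(z_M)1\big)=
\begin{cases}
0&\text{if }M<N,\\
\Delta_\eps(z_1,\ldots,z_N)\,g&\text{if }M=N.
\end{cases}
$$
\end{lem}

\begin{proof}
Let $B'$ and $B''$ be the actions of $B$ on the two factors, and put $H=(B'+B'')/2$ and
$C=(B'-B'')/2$. The families $H$ and $C$ commute with each other, each satisfies \eqref{ope} with
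$\kappa=1/2$, and $V=\CC[H(-1),H(-3),\ldots]\otimes\CC[C(-1),C(-3),\ldots]$. Write
$\psi(z)=\Gamma_C(z)=\sum_r\psi_rz^r$. Then $\Gamma_{B'}(z)=\Gamma_H(z)\psi(z)$ and
$\Gamma_{B''}(z)=\Gamma_H(z)\psi(-z)$, so (F2) gives
$$
x(z)=\pm\Gamma_H(z)\chi(z),\qquad \chi(z)=\tfrac12\big(\psi(z)+(-1)^\eps\psi(-z)\big).
$$
We have $(1-u)/(1+u)=1+2\sum_{r>0}(-u)^r$ and $:\!\psi(z)\psi(-z)\!:\,=1$. Hence \eqref{ope} gives
$$\psi(z)\psi(w)+\psi(w)\psi(z)=2\sum_{r\in\ZZ}(-w/z)^r .$$
For positive $r\equiv\eps\pmod 2$ it follows that
\begin{equation}\label{cliff}
\psi_{-r}\chi(w)+\chi(w)\psi_{-r}=2(-1)^\eps w^r,\qquad\text{while}\quad \psi_{-r}1=0 .
\end{equation}

Take positive integers $r_1,\ldots,r_N\equiv\eps\pmod2$ and put
$\Psi=\psi_{-r_1}\cdots\psi_{-r_N}$. Moving the factors of $\Psi$ to the right by \eqref{cliff},
we see that $\Psi\chi(z_1)\cdots\chi(z_M)1$ is $0$ for $M<N$ and is $\pm2^N\det(z_i^{r_j})$ for
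$M=N$. The operator $\Psi$ commutes with $B=2H$, so $\tau\circ\Psi\in V^\circ$. This functional
vanishes on $x(z_1)\cdots x(z_M)1$ for $M<N$. By \eqref{ope} for $\Gamma_H$, its value for $M=N$ is
$$
\pm2^N\det(z_i^{r_j})\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}.
$$
The polynomial $(z_1\cdots z_N)^\eps\prod_{i<j}(z_i^2-z_j^2)\,g$ is $(z_1\cdots z_N)^\eps$ times an
alternating polynomial in the $z_i^2$, so it is a linear combination of such determinants. The
corresponding combination of the functionals $\tau\circ\Psi$ is the required $\theta$.
\end{proof}

\begin{pro}\label{lower}
Let $\bp$ be a charge-type with all entries at most $m$, and let $g\in\Sp$. Then there exists
$\phi\in L^\circ$ such that $\phi_\bp=\Gp\,g$ and $\phi_{\bp'}=0$ for all $\bp'<\bp$.
\end{pro}

\begin{proof}
Put $n=|\bp|$, $Y_a=\{y_l : p_l\geq a\}$ and $N_a=|Y_a|$. Then
\begin{equation}\label{Gfact}
N_1+\ldots+N_m=n,\qquad \Gp=\prod_{a=1}^m\Delta_{\eps_a}(Y_a).
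\end{equation}
Write $P_j(Y)$ for the sum of the $j$th powers of the variables in a set $Y$. Since power sums
generate the symmetric polynomials, the algebra $\Sp$ is generated by
$$
P_j(Y_a)\quad(j\text{ even},\ a\leq m)\qquad\text{and}\qquad
P_j(Y_a)-P_j(Y_{a+1})\quad(j\text{ odd},\ a<k/2).
$$
By linearity we may therefore assume that $g=g_0\,g_1(Y_1)\cdots g_m(Y_m)$, where $g_0$ is a
product of generators of the second kind and each $g_a$, $a\geq1$, is a product of even power sums.

(1) We first define $\phi$. Group the factors of $T$ into pairs $V_1,\ldots,V_m$, with one
remaining factor $V_{m+1}$ if $k$ is odd. We do this so that $V_1,\ldots,V_t$ consist of two
different modules and the other pairs of two equal ones. For $a\leq m$, let $\theta_a\in V_a^\circ$
be given by Lemma \ref{lem:two} for $\eps_a$, $N_a$ and $g_a$. If $k$ is odd, let
$\theta_{m+1}=\tau$.

Let $\beta_a(j)$ be the action of $B(j)$ on $V_a$, divided by the level of $V_a$. Then
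$[\beta_a(j),B(i)]=j\delta_{i+j,0}$ does not depend on $a$, so $\beta_a(j)-\beta_{a+1}(j)$ commutes
with $\sm$ for $a<k/2$. Let $D$ be the operator obtained from $g_0$ by replacing each factor
$P_j(Y_a)-P_j(Y_{a+1})$ with $\beta_a(j)-\beta_{a+1}(j)$. Then
$$\phi=\Big(\bigotimes_a\theta_a\Big)\circ D$$
belongs to $T^\circ$, and its restriction to $L$ belongs to $L^\circ$.

(2) Next we compute $\Phi$. The vector $x(z_1)\cdots x(z_r)v$ is a sum over all colorings of the
variables, where $x(z_i)$ acts on $V_a$ if $z_i$ has color $a$. Let $Z_a$ be the set of variables
of color $a$. For odd $j>0$, the operator $\beta_a(j)$ multiplies the term of a coloring by
$P_j(Z_a)$ if $a\leq m$, and by $2P_j(Z_a)$ if $a=m+1$. So $D$ multiplies each term by a polynomial,
and $\phi$ kills the term unless $|Z_a|\geq N_a$ for all $a\leq m$. By \eqref{Gfact} this is
impossible for $r<n$. Hence Lemma \ref{lem:poly} applies, and
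\begin{equation}\label{colsum}
\Phi=\sum g_0(Z)\prod_{a=1}^m\Delta_{\eps_a}(Z_a)\,g_a(Z_a).
\end{equation}
The sum runs over the colorings with $|Z_a|=N_a$ for all $a\leq m$ and $Z_{m+1}=\emptyset$, and
$g_0(Z)$ is the product $g_0$ with each $Y_a$ replaced by $Z_a$.

(3) By Lemma \ref{lem:poly}(b), it remains to specialize \eqref{colsum} at the charge-types
$\bp'\leq\bp$ with $|\bp'|=n$. Consider a term which survives. Because of the factors
$\Delta_{\eps_a}(Z_a)$, no color occurs twice in one cluster. The last cluster has at least $p_s$
variables, since $\bp'\leq\bp$, and only the colors $1,\ldots,p_s$ are in use. So this cluster has
exactly $p_s$ variables, one of each color. Removing it, we are in the same situation with the last
entries of $\bp'$ and $\bp$ deleted. By induction $\bp'=\bp$, and the $l$th cluster carries the colors
$1,\ldots,p_l$ for every $l$.

Thus $\phi_{\bp'}=0$ for $\bp'<\bp$. For $\bp'=\bp$ there are $p_1!\cdots p_s!$ colorings of the kind
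just described, and for each of them $Z_a$ specializes to $Y_a$. By \eqref{Gfact},
$\phi_\bp=p_1!\cdots p_s!\,\Gp\,g$, and we rescale $\phi$.
\end{proof}

\section{Quasi-particle bases of standard modules}

We can now prove the theorem of Ko\v{z}i\'{c} and Primc.

\begin{thm}\label{main}
The standard module $L(k_0\Lambda_0+k_1\Lambda_1)$ of level $k\geq1$ has a basis consisting of the
vectors
$$
B(i_1)\cdots B(i_r)X^{(p_1)}(j_1)\cdots X^{(p_s)}(j_s)v_\Lambda,\qquad r,s\geq0,
$$
which satisfy
\begin{align}
&i_1\leq\ldots\leq i_r\leq-1\quad\text{are odd},\tag{S1}\\
&1\leq p_1\leq\ldots\leq p_s\leq[k/2],\tag{S2}\\
&j_s\leq-n_\Lambda(p_s),\tag{S3}\\
&j_l\leq-n_\Lambda(p_l)-2p_l(s-l)\quad\text{if }p_l<p_{l+1},\tag{S4}\\
&j_l\leq j_{l+1}-2p_l\quad\text{if }p_l=p_{l+1},\tag{S5}\\
&j_l\equiv k_0\pmod2\quad\text{if }k\text{ is even and }p_l=k/2.\tag{S6}
\end{align}
\end{thm}

\begin{proof}
Write $b(\bp,\bj)=X^{(p_1)}(j_1)\cdots X^{(p_s)}(j_s)v$, and call $(\bp,\bj)$ admissible if it
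satisfies (S2)--(S6). By (F3) it suffices to show that the admissible vectors $b(\bp,\bj)$ form a
basis of $L/\sm L$. For $\phi\in L^\circ$, the number $\phi(b(\bp,\bj))$ is, up to a nonzero factor,
the coefficient of $y^{-\bj}=y_1^{-j_1}\cdots y_s^{-j_s}$ in $\phi_\bp$.

Let $\bp$ satisfy (S2), and order monomials lexicographically with $y_1>\ldots>y_s$. The leading
monomial of $\Gp$ is $\prod_l y_l^{\,n_\Lambda(p_l)+2p_l(s-l)}$. The leading monomials of the nonzero
elements of $\Sp$ are exactly the $\prod_ly_l^{\mu_l}$ such that
$$
\mu_l\geq0,\qquad \mu_l\geq\mu_{l+1}\ \text{ if }p_l=p_{l+1},\qquad
\mu_l\text{ is even if }p_l=k/2 .
$$
Under the substitution $-j_l=n_\Lambda(p_l)+2p_l(s-l)+\mu_l$ these conditions become (S3)--(S6). So
\emph{$(\bp,\bj)$ is admissible if and only if $y^{-\bj}$ is the leading monomial of a nonzero element
of $\Gp\Sp$.}

Suppose that the admissible vectors do not span $L/\sm L$. Since they are homogeneous, some nonzero
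$\phi\in L^\circ$ vanishes on all of them. By \eqref{filt} there is a charge-type $\bp$ with
$\phi_\bp\neq0$, and we take the first one. By Proposition \ref{upper}, the leading monomial $y^{-\bj}$
of $\phi_\bp$ gives an admissible pair with $\phi(b(\bp,\bj))\neq0$. This is a contradiction.

Suppose that a nontrivial linear combination of admissible vectors lies in $\sm L$. Let $\bp$ be the
last charge-type which occurs in it. Among the terms of this type, choose $b(\bp,\bj)$ with the
smallest $y^{-\bj}$. Proposition \ref{lower} provides $\phi\in L^\circ$ such that $\phi_{\bp'}=0$ for
$\bp'<\bp$ and $\phi_\bp$ has the leading monomial $y^{-\bj}$. Then $\phi$ is nonzero on $b(\bp,\bj)$ and
vanishes on all the other terms. This contradicts $\phi(\sm L)=0$.
\end{proof}

\section{The Rogers-Ramanujan-type identities}

The Weyl-Kac formula, which has not been used so far, gives the principally specialized character
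$\operatorname{ch}_qL=\sum_{n\geq0}(\dim L_{-n})q^n$ as (see \cite{LM})
\begin{equation}\label{WK}
\operatorname{ch}_qL=F\cdot
\frac{(q^{t+1};q^{k+2})_\infty\,(q^{k+1-t};q^{k+2})_\infty\,(q^{k+2};q^{k+2})_\infty}{(q;q)_\infty}.
\end{equation}
Comparing it with Theorem \ref{main}, we recover the identities of \cite{A}, \cite{Br1} and
\cite{Br2}.

\begin{cor}\label{AGB}
Let $k\geq2$, $m=[k/2]$ and $0\leq t\leq m$. Put $e=1$ for odd $k$ and $e=2$ for even $k$. Then the
fraction in \eqref{WK} is equal to
$$
\sum_{n_1,\ldots,n_m\geq0}
\frac{q^{N_1^2+\ldots+N_m^2+N_{t+1}+\ldots+N_m}}
{(q;q)_{n_1}\cdots(q;q)_{n_{m-1}}(q^e;q^e)_{n_m}},\qquad N_a=n_a+\ldots+n_m .
$$
\end{cor}

\begin{proof}
The monomials in the $B(j)$ contribute the factor $F$. Let $\bp$ have $n_a$ entries equal to $a$. By
the proof of Theorem \ref{main}, the admissible vectors of type $\bp$ are counted by the Hilbert series
of $\Gp\Sp$. By \eqref{Gfact}, the degree of $\Gp$ is $\sum_a\big(N_a(N_a-1)+\eps_aN_a\big)$, which is
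the displayed exponent. The Hilbert series of $\Sp$ is the reciprocal of the displayed denominator.
\end{proof}

\begin{rem}
If one is willing to quote \eqref{WK} and Corollary \ref{AGB} from the literature, as is done in
\cite{KP}, then the number of vectors of each degree in Theorem \ref{main} is known to equal
the dimension of $L$ in that degree. In that case either one of Sections \ref{sec:zeros} and
\ref{sec:two} is enough to prove the theorem, and the other may be omitted.
\end{rem}

\begin{thebibliography}{FJMMT}

\bibitem[A]{A} G. E. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan identities for
odd moduli}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 4082--4085.

\bibitem[Br1]{Br1} D. M. Bressoud, \emph{An analytic generalization of the Rogers-Ramanujan identities
with interpretation}, Quart. J. Math. Oxford \textbf{31} (1980), 385--399.

\bibitem[Br2]{Br2} D. M. Bressoud, \emph{Analytic and combinatorial generalizations of the
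Rogers-Ramanujan identities}, Mem. Amer. Math. Soc. \textbf{24} (1980), no. 227.

\bibitem[BKP]{BKP} M. Butorac, S. Ko\v{z}i\'{c}, M. Primc, \emph{Quasi-particles and the Kanade-Russell
and Kur\c{s}ung\"{o}z formula for Capparelli's identity}, arXiv:2603.23120.

\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, \emph{Transformation groups for soliton
equations IV. A new hierarchy of soliton equations of KP-type}, Physica D \textbf{4} (1982), 343--365.

\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, \emph{Fermionic formulas
for $(k,3)$-admissible configurations}, arXiv:math/0212347.

\bibitem[FS]{FS} B. L. Feigin, A. V. Stoyanovsky, \emph{Quasi-particles models for the representations
of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[Ge]{Ge} G. Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional Lie
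algebras, I. Principal subspace}, J. Pure Appl. Algebra \textbf{112} (1996), 247--286.

\bibitem[Go]{Go} B. Gordon, \emph{A combinatorial generalization of the Rogers-Ramanujan identities},
Amer. J. Math. \textbf{83} (1961), 393--399.

\bibitem[K]{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press,
1990.

\bibitem[KP]{KP} S. Ko\v{z}i\'{c}, M. Primc, \emph{Quasi-particles in the principal picture of $\slh$ and
Rogers-Ramanujan-type identities}, arXiv:1406.1924.

\bibitem[LM]{LM} J. Lepowsky, S. Milne, \emph{Lie algebraic approaches to classical partition
identities}, Adv. Math. \textbf{29} (1978), 15--59.

\bibitem[LW1]{LW1} J. Lepowsky, R. L. Wilson, \emph{Construction of the affine Lie algebra $A_1^{(1)}$},
Comm. Math. Phys. \textbf{62} (1978), 43--53.

\bibitem[LW2]{LW2} J. Lepowsky, R. L. Wilson, \emph{The structure of standard modules, I: Universal
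algebras and the Rogers-Ramanujan identities}, Invent. Math. \textbf{77} (1984), 199--290.

\bibitem[LW3]{LW3} J. Lepowsky, R. L. Wilson, \emph{The structure of standard modules, II: The case
$A_1^{(1)}$, principal gradation}, Invent. Math. \textbf{79} (1985), 417--442.

\bibitem[MP]{MP} A. Meurman, M. Primc, \emph{Annihilating ideals of standard modules of
$\mathfrak{sl}(2,\CC)^{\sim}$ and combinatorial identities}, Adv. Math. \textbf{64} (1987), 177--240.

\end{thebibliography}

\end{document}
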